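\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{MainTheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathbb{V}}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\begin{document}

\title{Factorability, Idempotents and the Bar Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the theorem of He\ss{} and Ozornova that the homology of a factorable monoid is computed by a complex spanned by the everywhere unstable tuples of generators. We also recover their closed formula for the differential. The proof rests on one cancellation lemma for idempotents. It uses neither discrete Morse theory nor string rewriting nor a spectral sequence.
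\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is concerned with a small model for the bar complex of a factorable monoid.

A factorability structure on a monoid $M$ with generating set $\E$ is a rule $\eta$ which splits off a last letter from each element, compatibly with word length and multiplication. For groups, the notion is due to C.-F.~B\"odigheimer and B.~Visy. A small complex with an explicit basis was obtained by B.~Visy for the symmetric groups (\cite{Visy}) and by R.~Wang for factorable groups with finite $\E$ (\cite{Wang}). The general case, with no finiteness or cancellation hypothesis, is the following result of A.~He\ss{} and V.~Ozornova (\cite{HO}, first theorem of the introduction and Theorem 10.7; see also \cite{Hess}). The terminology is recalled in Section \ref{SecDefinitions}.

\begin{MainTheorem}
For a factorable monoid $(M,\E,\eta)$, let $\V_n$ be the free abelian group on
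\[
 \bigl\{[m_n|\ldots|m_1] \bigm| \text{all } m_i\in\E, \text{ all pairs } (m_{i+1},m_i) \text{ unstable}\bigr\}.
\]
Let $(\B_*,d)$ be the normalized bar complex of $M$, let $\pi_n\colon\B_n\to\V_n$ be the coordinate projection, and put
\[
 \kappa_n=(1-f_1)(1-f_2+f_2f_1)\cdots(1-f_{n-1}+f_{n-1}f_{n-2}-\ldots\pm f_{n-1}\cdots f_1).
\]
Then the maps $\partial_n=\pi_{n-1}d\kappa_n$ make $\V_*$ a chain complex, and $\kappa_*\colon\V_*\to\B_*$ is a chain homotopy equivalence. In particular, $\V_*$ computes the homology of $M$.
\end{MainTheorem}

Here, $f_i$ acts on a tuple of generators by replacing $(m_{i+1},m_i)$ with $\eta(m_{i+1}m_i)$ if this product has length $2$, and gives zero otherwise.

The rewriting system attached to $\eta$ can have cycles (\cite{HO}, Appendix), so the general results on complete rewriting systems do not apply. The proof in \cite{HO} instead constructs a Morse matching on $\B_*$. It shows that the matching is noetherian by classifying the words in the $f_i$ which occur along its paths, and it reaches the closed formula through a sign-reversing involution on such words. We need none of these steps. We let $K_n$ be the group of those combinations of $n$-tuples of generators which are annihilated by all $f_i$. A single lemma then shows both that $K_n\cong\V_n$ and that $\Z M\otimes K_*$ is a resolution of $\Z$. The only results we quote are that the normalized bar resolution is a free resolution, and that a map of free resolutions lifting the identity is a chain homotopy equivalence (\cite{MacLane}, X.2 and III.6).

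Several ingredients have been used before. The closest source is \cite{Visy}. There, the spectral sequence of the norm filtration of a factorable group is shown to have its $E^1$-term concentrated on one line, and a small free resolution is constructed. Our $K_*$ is that line, and the use of alternating sums of words in the $f_i$, as homotopies and as the operator $\kappa_n$, also goes back to that work. Resolutions for factorable monoids are constructed in \cite{Hess} by discrete Morse theory. The groups $K_n$ are moreover an instance of S.~Priddy's Koszul construction (\cite{Priddy}). In the presence of a monomial order, R.~Berger contracted Koszul complexes by means of idempotent operators (\cite{Berger}, see also \cite{Chenavier}). For idempotents satisfying the braid relation, $\kappa_n$ is the quantum symmetrizer, and V.~Lebed proved an analogous theorem by discrete Morse theory (\cite{Lebed}). Finally, D.~Krammer observed that the relations among the $f_i$ are invariant under reversal of words (\cite{Krammer}, Section 3).

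Our contribution is the reduction of the whole theorem to Lemma \ref{MainLemma}. In particular, reading this lemma in the opposite ring gives the basis and the differential for arbitrary $M$ and $\E$ in a few lines.

The article is organized as follows. In Section \ref{SecDefinitions}, we turn the factorability axiom into identities of linear maps. Section \ref{SecLemma} contains the main lemma. We identify $K_n$ with $\V_n$ in Section \ref{SecSubcomplex}, and we prove exactness and deduce the theorem in Section \ref{SecResolution}.

\section{Factorability: Definitions and Linearization}
\label{SecDefinitions}

In this section, we recall the definition from \cite{HO} and put it into linear form. Let $M$ be a monoid, let $\E\subset M\setminus\{1\}$ be a generating set, and let $N$ be the word length with respect to $\E$. The \textbf{norm} of a tuple is the sum of the lengths of its entries. Entries of tuples and factors of tensor products are always numbered from the right.

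\begin{Definition}\label{DefFactorable}
Let $\eta\colon M\to M\times M$, $m\mapsto(\overline m,m')$, be a map with
\[
 m=\overline m\,m',\qquad N(m)=N(\overline m)+N(m'),\qquad m'\in\E\text{ for } m\neq1.
\]
Define $F_1,F_2\colon M^3\to M^3$ by $F_1(a,b,c)=(a,\eta(bc))$ and $F_2(a,b,c)=(\eta(ab),c)$. Then $(M,\E,\eta)$ is a \textbf{factorable monoid} if, on every triple, the compositions
\[
 F_1F_2F_1F_2,\qquad F_2F_1F_2,\qquad F_2F_1F_2F_1
\]
either take the same value or all lower the norm. A pair $(a,b)$ is \textbf{stable} if $\eta(ab)=(a,b)$, and \textbf{unstable} otherwise.
\end{Definition}

We fix a factorable monoid from now on. Note that $\eta(x)=(1,x)$ for $x\in\E$.

\begin{Notation}
Let $A$ be the free abelian group on $M$, let $A_p$ be the span of the elements of length $p$, and write $E=A_1$ for the span of $\E$. Define linear maps $\eta\colon A\to A\otimes A$ and $\mu\colon A\otimes A\to A$ by
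\[
 \eta(m)=\overline m\otimes m',\qquad
 \mu(a\otimes b)=\begin{cases} ab&\text{if } N(ab)=N(a)+N(b),\\ 0&\text{otherwise,}\end{cases}
\]
and set $f=\eta\mu$. On tensor powers of $A$, we write $\eta_i$ for $\eta$ applied to the factor $i$, and $\mu_i$, $f_i$ for $\mu$, $f$ applied to the factors $i+1$ and $i$.
\end{Notation}

The three conditions on $\eta$ show that $\mu\eta=\id$ and that $f$ preserves both $A\otimes E$ and $E\otimes E$. In particular, $\mu f=\mu$ and $\ker f_i=\ker\mu_i$.

\begin{Lemma}\label{Relations}
On every tensor power of $A$, we have
\begin{gather}
 f_i^2=f_i,\qquad f_if_j=f_jf_i\quad\text{for } |i-j|\geq2,\label{R1}\\
 f_{i-1}f_if_{i-1}f_i=f_if_{i-1}f_i=f_if_{i-1}f_if_{i-1}.\label{R2}
\end{gather}
On $A\otimes E$, we have
\begin{equation}\label{R3}
 \mu_2f_1\eta_2=\eta\mu.
\end{equation}
\end{Lemma}

\begin{proof}
The relations \eqref{R1} hold since $\mu\eta=\id$ and since maps acting on disjoint factors commute.

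The maps $F_i$ never raise the norm. So a word in $f_1,f_2$ sends a triple to its image under the corresponding word in $F_1,F_2$ if that image has the same norm, and to zero otherwise. Thus Definition \ref{DefFactorable} gives \eqref{R2} on $A^{\otimes3}$, and hence on all tensor powers.

For $m\in M$ and $x\in\E$, we have
\[
 f_2f_1(m\otimes x\otimes1)=f_2(m\otimes1\otimes x)=\overline m\otimes m'\otimes x.
\]
So $f_2f_1(w\otimes1)=\eta_2w$ for all $w\in A\otimes E$. Evaluating $f_2f_1f_2f_1=f_2f_1f_2$ at $w\otimes1$ therefore yields $f_2f_1\eta_2w=\eta_2fw$. Applying $\mu_2$ gives \eqref{R3}.
\end{proof}

Equation \eqref{R3} is the linear form of what is called weak factorability in \cite{HO}, and the device of appending a $1$ is taken from Lemma 2.10 there.

\section{Main Lemma on Idempotents}
\label{SecLemma}

In this section, $f_1,\ldots,f_{n-1}$ are elements of an arbitrary ring $R$ which satisfy \eqref{R1} and \eqref{R2}. Our aim is to project onto their common kernel. For $0\leq k<n$, put
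\begin{align*}
 s_k&=1-f_k+f_{k-1}f_k-\ldots+(-1)^kf_1f_2\cdots f_k,\\
 t_k&=1-f_k+f_kf_{k-1}-\ldots+(-1)^kf_k\cdots f_2f_1.
\end{align*}
Thus $s_0=1$ and $s_k=1-s_{k-1}f_k$. As in the introduction, let $\kappa_n=t_1t_2\cdots t_{n-1}$, where the empty product is $1$.

\begin{Lemma}\label{MainLemma}
If an element $z$ of a left $R$-module is annihilated by $f_1,\ldots,f_{k-1}$, then $s_kz$ is annihilated by $f_1,\ldots,f_k$.
\end{Lemma}

\begin{proof}
Put $z_{k+1}=z$ and $z_j=f_jf_{j+1}\cdots f_kz$ for $1\leq j\leq k$, so that $s_kz=\sum_{j=1}^{k+1}(-1)^{k+1-j}z_j$. Let $1\leq i\leq k$.

If $j\geq i+2$, then $i<k$ and $f_i$ commutes with $f_j,\ldots,f_k$. Hence $f_iz_j=0$.

If $j\leq i-1$, then \eqref{R1} and \eqref{R2} give
\[
 f_iz_j=(f_j\cdots f_{i-2})f_if_{i-1}f_i\,z_{i+1}=(f_j\cdots f_{i-2})f_if_{i-1}f_i\,(f_{i-1}z_{i+1}),
\]
where the first bracket is empty for $j=i-1$. This is zero, because $f_{i-1}z_{i+1}=0$ by the previous case.

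The two remaining terms $f_iz_{i+1}$ and $f_iz_i$ both equal $z_i$, and they occur with opposite signs.
\end{proof}

\begin{Cor}\label{Kappa}
We have $f_i\kappa_n=0=\kappa_nf_i$ for all $1\leq i<n$.
\end{Cor}

\begin{proof}
Put $\sigma=s_{n-1}\cdots s_2s_1$. Starting from $z=1\in R$ and applying the lemma for $k=1,\ldots,n-1$, we obtain $f_i\sigma=0$ for all $i$. The relations \eqref{R1} and \eqref{R2} also hold in the opposite ring of $R$, where the same conclusion reads $\kappa_nf_i=0$ for all $i$. Now $\sigma-1$ and $\kappa_n-1$ are linear combinations of non-empty words in the $f_i$. Hence $\sigma=\kappa_n\sigma=\kappa_n$.
\end{proof}

\section{Small Subcomplex of the Bar Complex}
\label{SecSubcomplex}

We now realize $\V_*$ as a subcomplex of the bar complex. The group $\B_n$ is free on the tuples $[m_n|\ldots|m_1]$ of elements of $M\setminus\{1\}$, and a tuple with an entry $1$ is read as zero. With the signs of \cite{HO}, the differential is
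\begin{multline*}
 d[m_n|\ldots|m_1]=[m_n|\ldots|m_2]+\sum_{i=1}^{n-1}(-1)^i[m_n|\ldots|m_{i+1}m_i|\ldots|m_1]\\
 +(-1)^n[m_{n-1}|\ldots|m_1].
\end{multline*}
We identify $E^{\otimes n}$ with the span of the tuples of generators in $\B_n$, and define
\[
 K_n=\{z\in E^{\otimes n}\mid f_1z=\ldots=f_{n-1}z=0\}.
\]
In particular, $K_0=\Z$ and $K_1=E$. Sorting tuples by their left-most entry, we see that $K_n\subset E\otimes K_{n-1}$ for $n\geq1$.

\begin{Prop}\label{Basis}
The maps $\kappa_n\colon\V_n\to K_n$ and $\pi_n\colon K_n\to\V_n$ are mutually inverse isomorphisms.
\end{Prop}

\begin{proof}
We work in the endomorphism ring of $E^{\otimes n}$. The map $\kappa_n$ is the identity on $K_n$ by its definition, and it takes values in $K_n$ by Corollary \ref{Kappa}.

The image of $f_i$ is spanned by the tuples of generators in which $(m_{i+1},m_i)$ is stable. So the kernel of the projection $\pi_n$ is the sum of the images of the $f_i$. This gives $\pi_n\kappa_n=\pi_n$ and, since $\kappa_nf_i=0$, also $\kappa_n\pi_n=\kappa_n$. Thus $\pi_n\kappa_n$ is the identity on $\V_n$, and $\kappa_n\pi_n$ is the identity on $K_n$.
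\end{proof}

\begin{Lemma}\label{Subcomplex}
The groups $K_n$ form a subcomplex of $\B_*$.
\end{Lemma}

\begin{proof}
Let $n\geq1$ and $z\in E^{\otimes n}$. Then
\[
 dz\equiv\sum_{i=1}^{n-1}(-1)^i\mu_iz \pmod{E^{\otimes(n-1)}}.
\]
Each tuple occurring in $\mu_iz$ has exactly one entry of length $2$, in position $i$, so different summands cannot cancel. Hence $z\in K_n$ if and only if $dz\in E^{\otimes(n-1)}$. So for $z\in K_n$, the chain $dz$ lies in $E^{\otimes(n-1)}$. For $n=1$ we are done. For $n\geq2$, the same criterion and $d(dz)=0$ give $dz\in K_{n-1}$.
\end{proof}

\section{Free Resolution for a Factorable Monoid}
\label{SecResolution}

It remains to show that the inclusion $K_*\subset\B_*$ is a homotopy equivalence. We do this on the level of resolutions. The normalized bar resolution of the trivial left $\Z M$-module $\Z$ is $\Z M\otimes\B_*$, with augmentation $m\mapsto1$ and differential
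\begin{multline}\label{Delta}
 \delta(m\otimes[m_n|\ldots|m_1])=m\otimes d[m_n|\ldots|m_1]\\
 +(-1)^n(mm_n-m)\otimes[m_{n-1}|\ldots|m_1].
\end{multline}
By Lemma \ref{Subcomplex} and the inclusion $K_n\subset E\otimes K_{n-1}$, the modules $\Z M\otimes K_n$ form a subcomplex. They are free by Proposition \ref{Basis}.

\begin{Prop}\label{Exact}
The augmented complex $\Z M\otimes K_*\to\Z\to0$ is exact.
\end{Prop}

\begin{proof}
The augmentation is clearly onto. As an abelian group, $\Z M\otimes K_n$ is the direct sum of the groups $A_p\otimes K_n$; we call $p$ the \textbf{level}. Note that $A_p\otimes K_n$ is the common kernel of $f_1,\ldots,f_{n-1}$ in $A_p\otimes E^{\otimes n}$. For $n\geq1$ and $u\in A_p\otimes K_n$, formula \eqref{Delta} gives
\begin{equation}\label{Leading}
 \delta u=(-1)^n\mu_nu+(\text{terms of level}\leq p),
\end{equation}
where $\mu_nu$ lies in level $p+1$.

Let $c\neq0$ be a cycle of the augmented complex in degree $n\geq0$, and let $u\in A_p\otimes K_n$ be its non-zero component of highest level. We show by induction on $p$ that $c$ is a boundary. If $n\geq1$, then $\mu_nu=0$ by \eqref{Leading}. Since $\mu_n$ and the augmentation are injective in level $0$, we have $p\geq1$ for every $n$.

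The element $\eta_{n+1}u$ lies in $A_{p-1}\otimes E\otimes K_n$, so it is annihilated by $f_1,\ldots,f_{n-1}$. By Lemma \ref{MainLemma},
\[
 b=s_n\eta_{n+1}u\quad\text{lies in}\quad A_{p-1}\otimes K_{n+1}.
\]
We claim that $\mu_{n+1}b=u$. For $n=0$, this is $\mu\eta=\id$. For $n\geq1$, we have $s_n=1-s_{n-1}f_n$, and $s_{n-1}$ commutes with $\mu_{n+1}$ because they act on disjoint factors. Applying \eqref{R3} to the two left-most factors of $u$, we obtain
\[
 \mu_{n+1}b=u-s_{n-1}\,\mu_{n+1}f_n\eta_{n+1}u=u-s_{n-1}\,\eta_n\mu_nu=u.
\]
By \eqref{Leading}, the cycle $c+(-1)^n\delta b$ therefore has only terms of level less than $p$. It is zero or, by induction, a boundary. Hence $c$ is a boundary.
\end{proof}

We can now assemble the result stated in the introduction.

\begin{proof}[Proof of the Theorem]
By Proposition \ref{Exact}, the inclusion $\Z M\otimes K_*\subset\Z M\otimes\B_*$ is a map of free resolutions lifting the identity of $\Z$. So it is a chain homotopy equivalence over $\Z M$. Applying $\Z\otimes_{\Z M}-$ shows that $K_*\subset\B_*$ is a chain homotopy equivalence. The isomorphisms of Proposition \ref{Basis} carry the differential $d$ of $K_*$ to $\pi_{n-1}d\kappa_n$ on $\V_*$, and they carry the inclusion to $\kappa_*\colon\V_*\to\B_*$.
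\end{proof}

\begin{remark}
The complex obtained here is exactly the one in \cite{HO}. Theorem 10.7 there gives the differential as $\pi_{n-1}d\sum_I(-1)^{\#I}f_I$, where $I$ runs over the reduced, right-most, small sequences in $1,\ldots,n-1$, and $f_I$ is the corresponding word in the $f_i$. By Corollary 9.4 there, these sequences are the concatenations of runs $(b,b-1,\ldots,a)$ whose first entries increase strictly from left to right. So the sum is the expansion of $t_1t_2\cdots t_{n-1}=\kappa_n$. For example,
\[
 \kappa_3=1-f_1-f_2+f_1f_2+f_2f_1-f_1f_2f_1.
\]
This comparison is not used in the proof above.
\end{remark}

\end{document}
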